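\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\da}{\dagger}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\hk}{\hat\kappa}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bifurcation without a center manifold]{The resistive state in a superconducting wire:\\ Bifurcation without a center manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bifurcation theorem of Rubinstein, Sternberg and Zumbrun for the Ginzburg--Landau model of a current-carrying wire. It covers the stationary branch, the stable and unstable periodic branches with their amplitudes and periods, and the phase portrait in a neighborhood of the normal state whose size is independent of the bifurcation parameter. Working with the solution operator over one period of the linearized flow, we reduce the theorem to one contraction lemma and two scalar recursions. No center manifold, invariant foliation or normal form is used. The phase slip centers then come from the intermediate value theorem.
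\end{abstract}
\maketitle

\section{Introduction}

A thin superconducting wire that is fed a current $I>0$ may carry part of it as supercurrent and the rest as ohmic current. This resistive state can be steady, or it can oscillate although the current is constant. The usual model \cite{IK} couples an order parameter $\psi$ to an electric potential $\phi$ on $-1<x<1$:
\begin{equation}\label{gl}
\begin{gathered}
\psi_t+i\phi\psi=\psi_{xx}+\Gamma\psi-|\psi|^2\psi,\qquad
\tfrac i2(\psi\psi_x^*-\psi_x\psi^*)-\phi_x=I,\\
\psi(\pm1,t)=0,\qquad \phi(0,t)=0.
\end{gathered}
\end{equation}
Here $*$ is complex conjugation, and $\Gamma$ increases as the wire is cooled. The normal state (N), in which $\psi\equiv0$, loses stability at $\Gamma=\re\lambda_1$, where $\lambda_1$ is an eigenvalue of least real part of
\begin{equation}\label{evp}
u_{xx}+ixIu=-\lambda u,\qquad u(\pm1)=0.
\end{equation}
Setting $\Gamma=\re\lambda_1+\e$ and eliminating $\phi$, we obtain
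\begin{equation}\label{eq}
\psi_t=L\psi+\e\psi+\cN[\psi],\qquad L=\partial_x^2+ixI+\re\lambda_1,
\end{equation}
where $\cN[\psi]=\cN(\psi,\psi,\psi)$ and
\[
\cN(f,g,h)=-fgh^*+\tfrac12 f\int_0^x(gh_x^*-h^*g_x)\,dx'.
\]
Equation \eqref{eq} is invariant under the rotations $\psi\mapsto e^{i\theta}\psi$ and under the PT-symmetry $\psi^\da(x)=\psi^*(-x)$.

Rubinstein, Sternberg and Ma \cite{RSM} found that (N) gives way to a stationary state (S) below a critical current $I_c\approx12.3$, and to a periodic state (P) above it. A rigorous account has to answer three questions.
\begin{enumerate}
\item Which solutions branch from (N), what are their amplitudes and periods, and which of them are stable?
\item The branches have size $|\e|^{1/2}$. In the periodic regime, what happens to a solution that starts in a ball whose radius stays fixed as $\e\to0$?
\item What is the geometry of the set of data leading to each outcome?
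\end{enumerate}
The main result of Rubinstein, Sternberg and Zumbrun \cite[Propositions 6.7, 6.8 and 6.11]{RSZ} answers all three. Their proof truncates the nonlinearity, constructs a center manifold and a foliation over it, and studies the reduced four-dimensional flow by patching together estimates in several coordinate systems. Peres Hari, Rubinstein and Sternberg \cite{PRS} later treated a thin film by a center manifold and a normal form, referring back to \cite{RSZ} for stability.

We prove the same result without reducing the dimension. The time-$T$ map, where $T$ is the linear period, averages the cubic term by itself. It yields two scalar recursions, which settle the second question. The first and third are settled by one contraction lemma, applied three times. In particular we do not need the smoothness of a center manifold or of its foliation, whose proof is omitted in \cite{RSZ}. Those objects are the tools of \cite{RSZ} (Theorems 6.4 and 6.5 there), and we neither use nor reconstruct them.

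Several ingredients are borrowed. The two symmetries generate the group $O(2)$, and the periodic branches are the standing and rotating waves of $O(2)$ Hopf bifurcation \cite{GS,GM}. Closest in method is the work of Pogan, Yao and Zumbrun \cite{PYZ}, who obtain such waves for viscous shocks from a time-$T$ map without a center manifold; they treat existence, but not stability or the phase portrait. Our contraction lemma is a form of the Hadamard--Perron theorem, proved in a sequence space as in Irwin \cite{Ir} and Robbin \cite{Ro}. The backward uniqueness argument is that of Bardos and Tartar \cite{BT}, and the asymmetry variable $s$ of Section \ref{NP} comes from \cite{RSZ}. Apart from basic facts on analytic semigroups \cite{He}, what we use is proved below.

Section \ref{lin} expands the period map, and Section \ref{ret} studies the associated return maps. The result of \cite{RSZ} is Theorem \ref{stat} of Section \ref{NS} together with Theorems \ref{hopf} and \ref{portrait} of Section \ref{NP}. Section \ref{psc} locates the zeros of the stable periodic solution.

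\section{The linear operator and the period map}\label{lin}

\subsection{Spectral properties and notation}
We regard $X=H^1_0((-1,1);\C)$ as a real Hilbert space with inner product $\re\int f_xg_x^*$. Codimensions are real, and smooth means $C^\infty$. The operator $L$ is a bounded perturbation of the self-adjoint operator $\partial_x^2$ on $X$, so it has compact resolvent and generates an analytic semigroup. The form $\cN:X^3\to X$ is bounded and real-trilinear, since $H^1$ is an algebra containing the primitives of $L^2$ functions. We write $S_t$ for the semiflow of \eqref{eq}.

As in \cite{RSZ}, the current is fixed in one of two regimes.
\begin{itemize}
\item[(S)] The eigenvalue $\lambda_1$ is real and simple, and all others have larger real part. We put $\omega=0$ and $T=1$.
\item[(P)] The eigenvalues $\lambda_1$ and $\lambda_2=\lambda_1^*$ are simple, $\omega:=\im\lambda_1>0$, and all others have larger real part. We put $T=2\pi/\omega$.
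\end{itemize}
Shkalikov and Tumanov \cite[Theorem 1]{ST} prove that all eigenvalues are real and simple for $I<I_c$, which gives (S), and that the first two form a simple non-real conjugate pair for $I>I_c$. That this pair remains the leading one is part of the spectral picture from which \cite[Section 6.1]{RSZ} starts, and it is a hypothesis here too.

Normalize the first eigenfunction by $u_1(0)=1$. This is possible: if $u_1(0)=0$, then \eqref{evp} gives $\im\lambda_1\int|u_1|^2=-I\int x|u_1|^2$ on each half of the interval, and the two signs conflict. In case (S) we have $u_1^\da=u_1$, and terms with index $2$ are to be omitted. In case (P) put $u_2=u_1^\da$. Since $L$ is symmetric for the bilinear form $\int fg$, the spectral decomposition is
\[
\psi=z\cdot u+y=z_1u_1+z_2u_2+y,\qquad z_j=\ell_j\psi:=\int\psi u_j\Big/\int u_j^2 .
\]
The operator $e^{tL}$ multiplies $z_j$ by $e^{(-1)^ji\omega t}$, so $e^{TL}$ fixes $z$. On the space of components $y$, the spectrum of $L$ has real part at most $-\zeta<0$. Fix any $0<\eta<\eta'<\zeta$ and use the equivalent norm
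\[
\norm\psi=\max(|z|,\norm y),\qquad \norm y=\sup_{t\ge0}e^{\eta't}\norm{e^{tL}y}_{H^1}.
\]
Both symmetries are isometries, and
\[
\norm{e^{TL}y}\le q\norm y,\qquad q:=e^{-\eta'T}<\varrho:=e^{-\eta T}<1.
\]

The cubic coefficients of \cite{RSZ} are
\begin{gather*}
\chi_{11}=\ell_1\cN(u_1,u_1,u_1),\qquad
\chi_{12}=\ell_1\big(\cN(u_1,u_2,u_2)+\cN(u_2,u_1,u_2)\big),\\
\tilde\chi=-(\chi_{11}+\chi_{12}),\qquad \hat\chi=\chi_{12}-\chi_{11}.
\end{gather*}
In case (S), $\chi_{11}$ is real by symmetry. In case (P) we assume throughout, as do Propositions 6.8 and 6.11 of \cite{RSZ}, that
\begin{equation}\label{signs}
\tk:=\re\tilde\chi>0,\qquad \hk:=\re\hat\chi>0.
\end{equation}
Thus $\re\chi_{11}=-(\tk+\hk)/2<0$. Finally, let
\[
g_1(z)=(\chi_{11}|z_1|^2+\chi_{12}|z_2|^2)z_1,\qquad
g_2(z)=(\chi_{11}^*|z_2|^2+\chi_{12}^*|z_1|^2)z_2 .
\]

A solution $\psi$ \emph{converges to} a steady or periodic solution $\psi_*$ if, for some $\theta$ and $t_0$, the norm of $\psi(t)-e^{i\theta}\psi_*(t+t_0)$ tends to zero exponentially. We call $\psi_*$ \emph{stable} if solutions starting near the set $\{e^{i\theta}\psi_*(t):\theta,t\in\R\}$ stay near it and converge to $\psi_*$. We call it \emph{unstable} if solutions starting arbitrarily near this set leave a fixed neighborhood of it.

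\subsection{The period map}

\begin{lemma}\label{expand}
For $v$ in a fixed bounded subset of $X$, $0\le t\le2T$, and small $\mu>0$ and $|\e|$,
\begin{equation}\label{Q}
\mu^{-1/2}S_t(\mu^{1/2}v)=e^{\e t}\big(e^{tL}v+\mu Q(t,v,\mu,\e)\big).
\end{equation}
Up to and including $\mu=0$, the function $Q$ is bounded together with all its derivatives in $(v,\mu,\e)$, and also in $t$ when $t\ge T/2$. Moreover $\ell_jQ(T,z\cdot u,0,0)=Tg_j(z)$.
\end{lemma}

\begin{proof}
The left side of \eqref{Q} is $e^{\e t}w(t)$, where
\[
w(t)=e^{tL}v+\mu\int_0^te^{(t-s)L}e^{2\e s}\cN[w(s)]\,ds .
\]
The nonlinearity is a bounded polynomial and the semigroup is analytic. So Picard iteration converges uniformly for $v$ in a bounded subset of the complexification of $X$, for $t$ in a bounded sector about the positive axis, and for small complex $\mu,\e$. Cauchy's estimates give the bounds. Finally,
\[
\ell_1Q(T,z\cdot u,0,0)=\int_0^Te^{i\omega s}\ell_1\cN[z_1e^{-i\omega s}u_1+z_2e^{i\omega s}u_2]\,ds .
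\]
Only the monomials $|z_1|^2z_1$ and $|z_2|^2z_1$ survive the integration, and they give $Tg_1$. The formula for $j=2$ follows by symmetry.
\end{proof}

Taking $\mu=\norm\psi^2$, we find that the coordinates $(z^+,y^+)$ of $S_T\psi$ satisfy
\begin{equation}\label{step}
\begin{aligned}
z^+&=e^{\e T}\big(z+Tg(z)+O(\norm\psi^2\norm y+\norm\psi^5+|\e|\norm\psi^3)\big),\\
y^+&=e^{\e T}\big(e^{TL}y+O(\norm\psi^3)\big).
\end{aligned}
\end{equation}

The next fact will allow us to pull submanifolds back by the flow.

\begin{lemma}\label{dense}
The derivative $DS_{t_0}(\psi)$ has dense range.
\end{lemma}

\begin{proof}
The linearized equation has the form $v'=-Av+K(t)v$, with $A=-\partial_x^2$ and $\norm{K(t)}\le k$ on $[0,t_0]$. In this proof we use the Hilbert norm. If $w(0)$ is orthogonal to the range, the solution of the adjoint equation $w'=-Aw+K(t_0-t)^*w$ has $w(t_0)=0$. For $t>0$, and as long as $w\ne0$, the quotient $m=\langle Aw,w\rangle/\norm w^2$ satisfies
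\[
m'=\frac{2\langle(A-m)w,\,-(A-m)w+K^*w\rangle}{\norm w^2}\le\frac{k^2}2,
\qquad (\log\norm w)'\ge-m-k .
\]
Hence a nonzero solution cannot vanish in finite time, and $w(0)=0$.
\end{proof}

\section{Return maps and their stable manifolds}\label{ret}

\subsection{A contraction lemma}
Consider a finite product of Banach spaces with the maximum norm, a block diagonal operator $\Lambda=(\Lambda_j)$ on it, and numbers $\gamma_j\in(0,1]$ with minimum $\gamma$. Suppose that each factor is either \emph{stable}, $\norm{\Lambda_j}\le1-\gamma_j$, or \emph{unstable}, $\norm{\Lambda_j^{-1}}\le(1+\gamma_j)^{-1}$. Superscripts denote components.

\begin{lemma}\label{perron}
{\rm(a)} Suppose $\norm{w^j_{n+1}-\Lambda_jw^j_n}\le\frac12\gamma_j\norm{w_n}$ for all $j$ and $n\ge0$. Then either $\norm{w_{n+1}}\le(1-\gamma/2)\norm{w_n}$ for all $n$, or else for all large $n$ the norm of $w_n$ is attained on an unstable factor and $\norm{w_{n+1}}\ge(1+\gamma/2)\norm{w_n}>0$.

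{\rm(b)} Let $R_n$ be smooth maps on the ball $\norm w<\delta$, with derivatives of each order bounded uniformly in $n$, such that $R_n(0)=0$ and $\norm{DR_n^j}\le\gamma_j/2$. Consider the solutions of
\[
w_{n+1}=\Lambda w_n+R_n(w_n)
\]
that stay in the ball. They satisfy the first alternative in {\rm(a)}, and their initial points form the graph of a smooth map from the $\delta$-ball of the stable factors into the unstable factors.
\end{lemma}

\begin{proof}
(a) The stable components of $w_{n+1}$ have norm at most $(1-\gamma/2)\norm{w_n}$. If $\norm{w_n}>0$ is attained on an unstable factor, then that component of $w_{n+1}$ has norm at least $(1+\gamma/2)\norm{w_n}$, and the same situation recurs at $n+1$. If this never happens, the first alternative holds.

(b) By (a), a solution that stays in the ball satisfies the first alternative. So it lies in a closed ball of $\ell^\infty$ of some radius $\rho<\delta$. The solutions with prescribed stable part $p$ of $w_0$ are the fixed points of the map $w\mapsto\tilde w$ given by
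\begin{align*}
\tilde w^j_0=p^j,\qquad \tilde w^j_{n+1}&=\Lambda_jw^j_n+R^j_n(w_n)&&\text{on stable factors},\\
\tilde w^j_n&=\Lambda_j^{-1}\big(w^j_{n+1}-R^j_n(w_n)\big)&&\text{on unstable factors}.
\end{align*}
Whenever $\norm p\le\rho<\delta$, this smooth map sends the closed $\rho$-ball into itself and contracts it by the factor $1-\gamma/4$. Its unique fixed point is smooth in $p$ by the implicit function theorem.
\end{proof}

\subsection{The three return maps}
In this subsection $\mu=|\e|$, $\sigma=\operatorname{sgn}\e$, and $(z,y)$ are the coordinates of the scaled function $v=\mu^{-1/2}\psi$. We write $\hat S_t$ for the scaled flow \eqref{Q}. We treat three cases together: the equilibrium (E), under (S) with $\sigma\chi_{11}<0$; and the rotating wave (R) and standing wave (W), under (P) with $\sigma=1$. In each case we remove the phases by passing to a slice $\Sigma$, with coordinates $(\xi,y)$, near a point $z_*\cdot u$:
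\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
&\Sigma&\xi&z_*&\nu_1&\re\nu_2\\ \hline
\mathrm{(E)}&z_1>0&z_1&|\chi_{11}|^{-1/2}&-2\sigma&\\
\mathrm{(R)}&z_1>0&(z_1,z_2)&(|\re\chi_{11}|^{-1/2},0)&-2&2\hk/(\tk+\hk)\\
\mathrm{(W)}&z_1,z_2>0&(z_1+z_2,z_1-z_2)&\tk^{-1/2}(1,1)&-2&-2\hk/\tk
\end{array}
\]
The coordinate $\xi_2$ is complex in case (R) and real in case (W). The numbers $\nu_j$ will appear shortly.

Define the return map by
\[
\Pi v=e^{i\mu\alpha}\hat S_{T+\mu\tau}v ,
\]
where $\tau=0$ in cases (E) and (R), and the remaining parameters are chosen so that $\Pi v\in\Sigma$. By Lemma \ref{expand}, the right side has coordinates $z_j+\mu f_j$, with $f_j$ smooth in $(v,\alpha,\tau,\mu)$. At $y=0$ and $\mu=0$,
\begin{equation}\label{f}
f_j=T(\sigma z_j+g_j(z))+i\big(\alpha+(-1)^j\omega\tau\big)z_j .
\end{equation}
By the implicit function theorem, the condition $\im f_1=0$, together with $\im f_2=0$ in case (W), determines $\alpha$ and $\tau$ as smooth functions of $(v,\mu)$. In cases (E) and (W), uniqueness shows that $\alpha(v^\da)=-\alpha(v)$ and that $\Pi$ commutes with $\da$.

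Thus $\Pi$ takes the form
\begin{equation}\label{Pi}
\xi\mapsto\xi+\mu F(\xi,y,\mu),\qquad y\mapsto e^{TL}y+\mu H(\xi,y,\mu),
\end{equation}
with $F$ and $H$ smooth with bounded derivatives. By \eqref{f}, the field $F(\cdot,0,0)/T$ moves each coordinate $z_j$ that is required to be positive with velocity
\[
z_j\big(\sigma+\re\chi_{11}\,z_j^2+\re\chi_{12}\,|z_{3-j}|^2\big).
\]
In case (R) it moves $z_2$ with velocity $z_2(1+\chi_{11}^*|z_2|^2+\chi_{12}^*z_1^2+i\alpha/T)$. So the field vanishes at $z_*$, and its derivative there is diagonal in the coordinates $\xi$, with entries $\nu_j$ as in the table.

We also need to bring other data to the slice. Suppose $\mu^{-1/2}e^{i\theta_0}S_{t_0}\psi_0$ lies in $\Sigma$ near $z_*\cdot u$, with $t_0>0$. Rotation turns both $z_j$ the same way, while the flow turns them in opposite ways, since $z_j'=(-1)^ji\omega z_j+O(\mu)$. Hence there are smooth functions $\theta(\psi)$ and $t(\psi)$ near $\psi_0$, with $t\equiv t_0$ in cases (E) and (R), such that
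\begin{equation}\label{hit}
\pi(\psi):=\mu^{-1/2}e^{i\theta(\psi)}S_{t(\psi)}\psi\in\Sigma .
\end{equation}
The derivative of $\pi$ is $DS_t$ followed by a bounded surjection onto the tangent space of $\Sigma$, so it has dense range by Lemma \ref{dense}. A dense subspace of $\R^k$ is all of $\R^k$. Therefore \emph{the preimage under $\pi$ of a smooth submanifold of codimension $k$ is a smooth submanifold of codimension $k$.}

\begin{lemma}\label{local}
There is $\delta>0$ such that the following holds in each case for all small $\mu>0$. The map $\Pi$ has a fixed point $v_\mu=z_*\cdot u+O(\mu)$, smooth in $\mu$, with coordinates $(\xi_\mu,y_\mu)$. Let $U\subset\Sigma$ be the ball $\norm w<\delta$ for the maximum norm in the coordinates $w=(\xi-\xi_\mu,(y-y_\mu)/\delta)$.

{\rm(a)} The points whose $\Pi$-orbit stays in $U$ form a smooth graph $\cW_{\rm loc}$, which gives the coordinates with $\re\nu_j>0$ in terms of the others. Along these orbits $\norm{w_{n+1}}\le(1-c\mu)\norm{w_n}$, with $c>0$.

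{\rm(b)} In cases {\rm(E)} and {\rm(W)}, $v_\mu^\da=v_\mu$ and $\alpha(v_\mu)=0$. In cases {\rm(E)} and {\rm(R)}, $\hat S_tv_\mu=e^{-i\Omega t}v_\mu$ for some real $\Omega$.

{\rm(c)} Solutions starting on $\cW_{\rm loc}$ converge to the solution $\hat S_tv_\mu$. The latter is stable if every $\re\nu_j<0$, and unstable otherwise.
\end{lemma}

\begin{proof}
The implicit function theorem solves $F=0$, $(1-e^{TL})y=\mu H$ near $\mu=0$, which gives $v_\mu$.

(a) Write \eqref{Pi} as $w\mapsto\Lambda w+R(w)$. On $\xi_j$ take $\Lambda_j=1+\mu T\nu_j$, so that $\gamma_j$ can be taken proportional to $\mu$; here $DR^j=O(\mu(\delta+\mu))$. On the $y$-factor take $\Lambda_j=e^{TL}$ and $\gamma_j=1-q$; here $DR^j=O(\mu/\delta)$. Choosing $\delta$ and then $\mu$ small, we obtain
\begin{equation}\label{quarter}
\norm{DR^j}\le\gamma_j/4\quad\text{on }U,
\end{equation}
and Lemma \ref{perron}(b) applies.

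(b) By (a), $v_\mu$ is the only fixed point in $U$. In cases (E) and (W), $v_\mu^\da$ is a fixed point in $U$, so $v_\mu^\da=v_\mu$ and $\alpha(v_\mu)=-\alpha(v_\mu)$. In cases (E) and (R), for small $t>0$ the rotation of $\hat S_tv_\mu$ that lies in $\Sigma$ is a fixed point in $U$. So $\hat S_tv_\mu$ is a rotation of $v_\mu$, and the semigroup property makes the angle linear in $t$.

(c) For $v\in\cW_{\rm loc}$ write $\Pi^nv=e^{i\theta_n}\hat S_{t_n}v$. The increments of $\theta_n$ and $t_n$ differ from those belonging to $v_\mu$ by $O((1-c\mu)^n)$. These differences are summable, which gives the limiting angle and time shift, and hence convergence. If every $\re\nu_j<0$, then $\cW_{\rm loc}=U$. A map \eqref{hit} carries any point near the set $\{e^{i\theta}\hat S_tv_\mu\}$ close to $v_\mu$ in bounded time, so (a) gives stability. Otherwise $U\setminus\cW_{\rm loc}$ contains points arbitrarily near $v_\mu$, and their orbits leave $U$.
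\end{proof}

\section{The bifurcation from (N) to (S)}\label{NS}

\begin{theorem}\label{stat}
Assume {\rm(S)} and $\chi_{11}\ne0$. For small $\e$ with $\e\chi_{11}<0$, equation \eqref{eq} has a circle of equilibria $e^{i\theta}\psi_e$, where
\[
\psi_e=\psi_e^\da=\sqrt{-\e/\chi_{11}}\;u_1+O(|\e|^{3/2})\quad\text{in }H^1.
\]
The branch is supercritical and stable if $\chi_{11}<0$, and subcritical and unstable if $\chi_{11}>0$. For small $\e$ of either sign, there are no other nonzero equilibria in a neighborhood of $0$ independent of $\e$.
\end{theorem}

\begin{remark}
The computations in \cite{RSZ} give $\chi_{11}<0$ for $I<I_k\approx10.93$, and $\chi_{11}>0$ for $I_k<I<I_c$.
\end{remark}

\begin{proof}
Apply Lemma \ref{local} in case (E) and put $\psi_e=\mu^{1/2}v_\mu$. The solution $e^{-i\Omega t}v_\mu$ is PT-symmetric for all $t$, so $\Omega=0$. Stability is decided by $\nu_1=-2\sigma$. Conversely, by \eqref{step} a small nonzero equilibrium satisfies
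\[
\norm y=O(|z|^3),\qquad \e=-\chi_{11}|z|^2\big(1+O(|z|^2+|\e|)\big).
\]
After scaling and rotation it is a fixed point of $\Pi$ in $U$, hence equal to $v_\mu$.
\end{proof}

\section{The bifurcation from (N) to (P)}\label{NP}

We begin with the three periodic branches.

\begin{theorem}\label{hopf}
Assume {\rm(P)} and \eqref{signs}. For small $\e>0$, equation \eqref{eq} has a stable PT-symmetric solution of period $2\pi/\Omega_p$,
\begin{equation}\label{psip}
\psi_p=\sqrt{\frac{\e}{\re\tilde\chi}}\,\big(e^{-i\Omega_pt}u_1+e^{i\Omega_pt}u_2\big)+O(\e^{3/2}),
\end{equation}
and two unstable periodic solutions
\[
\psi_+=e^{-i\Omega t}\Big(\sqrt{\frac{\e}{-\re\chi_{11}}}\;u_1+O(\e^{3/2})\Big),\qquad \psi_-=\psi_+^\da .
\]
The errors are in $H^1$, uniformly in $t$, and
\[
\Omega_p=\omega+\e\,\frac{\im\tilde\chi}{\re\tilde\chi}+O(\e^2),\qquad
\Omega=\omega+\e\,\frac{\im\chi_{11}}{\re\chi_{11}}+O(\e^2).
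\]
\end{theorem}

\begin{remark}
In the basis $v_1=u_1+u_2$, $v_2=i(u_1-u_2)$ of \cite{RSZ}, the bracket in \eqref{psip} is $v_1\cos\Omega_pt-v_2\sin\Omega_pt$. The sine is printed there with the other sign; ours is forced by $Lv_1=-\omega v_2$.
\end{remark}

\begin{proof}
Apply Lemma \ref{local} in case (W). Since $\alpha(v_\mu)=0$, the solution $\psi_p=\e^{1/2}\hat S_tv_\mu$ has period $T+\e\tau(v_\mu)$. It is PT-symmetric and stable. Setting $\im f_1=0$ in \eqref{f} gives $\omega\tau(v_\mu)=-T\im\tilde\chi/\tk+O(\e)$, which is the formula for $\Omega_p$. The expansion \eqref{psip} holds over one period by \eqref{Q}, and so for all $t$.

In case (R) the lemma gives the unstable solution $\psi_+=\e^{1/2}e^{-i\Omega t}v_\mu$. Applying $\ell_1$ to \eqref{eq} yields
\[
-i\Omega=-i\omega+\e+\e\chi_{11}/|\re\chi_{11}|+O(\e^2),
\]
and the imaginary part is the formula for $\Omega$.
\end{proof}

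We turn to the phase portrait. Let $B(0,a)$ be the ball of radius $a$ in $X$, and let $\cK=\{e^{i\theta}\psi:\psi=\psi^\da,\ \theta\in\R\}$ be the invariant cone of PT-symmetric functions and their rotations.

\begin{theorem}\label{portrait}
Assume {\rm(P)} and \eqref{signs}. There is $a>0$, independent of $\e$, such that the following holds for all small $\e>0$.

{\rm(i)} Every solution starting in $B(0,a)$ exists for all $t>0$ and converges to exactly one of $0$, $\psi_+$, $\psi_-$ and $\psi_p$. In particular, these and their rotations are the only recurrent solutions in the ball.

{\rm(ii)} The data in $B(0,a)$ that converge to $0$ and to $\psi_\pm$ form embedded $C^\infty$ submanifolds $\cW_0$ and $\cW_\pm$, of codimension four and two respectively. All remaining data, an open dense set, converge to $\psi_p$ and thus approach $\cK$.

{\rm(iii)} The set
\[
\cW_{PT}=\{\psi\in B(0,a):\dist(S_t\psi,\cK)=O(e^{-\eta t})\text{ as }t\to\infty\}
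\]
contains $\cW_0$ and the orbit of $\psi_p$, and $\cW_{PT}\setminus\cW_0$ is an embedded $C^\infty$ submanifold of codimension one.
\end{theorem}

\begin{remark}
In \cite{RSZ} the set $\cW_{PT}$ is described as the union of the leaves through the points of the center manifold that lie in $\cK$. This is the same set. Each leaf consists of the solutions that approach one solution on the center manifold at rate $\eta$. That solution cannot itself approach $\cK$ at rate $\eta$ without lying in it, since the reduced flow contracts distances at a rate that tends to zero with $a$ and $\e$.

The codimension one assertion of \cite{RSZ} has to be read away from $\cW_0$, the leaf through the vertex of the cone. Indeed, $\cK$ contains the subspaces $\{\psi=\pm\psi^\da\}$, which span $X$, so no smooth hypersurface contains $\cK\cap B(0,a)$.
\end{remark}

\begin{proof}
With $\delta$ fixed by Lemma \ref{local}, choose a small $r>0$, and then take $0<\e\le r^3$ small. Coordinates are unscaled unless we say otherwise. In Steps 1--3 the constants are independent of $r$ and $\e$. For $z\ne0$ put $s=(|z_1|^2-|z_2|^2)/|z|^2$. The definition of $g$ gives
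\begin{equation}\label{mod}
|z_j+Tg_j(z)|^2=|z_j|^2\Big(1-T|z|^2\big(\tk-(-1)^j\hk s\big)\Big)+O(|z|^6).
\end{equation}

\medskip\noindent\emph{Step 1: A trapping region and the manifold $\cW_0$.}
Summing \eqref{mod} over $j$ shows that $|z+Tg(z)|\le|z|-c|z|^3$ for small $z$. On the box $\mathcal B=\{|z|\le r,\ \norm y\le r^2\}$, the expansion \eqref{step} therefore gives
\[
|z^+|\le r-cr^3+O(r^4)\le r,\qquad \norm{y^+}\le qr^2+O(r^3)\le r^2 .
\]
So $S_T$ maps $\mathcal B$ into itself. Choose $a$ with $B(0,a)\subset\mathcal B$, and write $\psi_n=S_{nT}\psi_0$.

By Lemma \ref{expand}, $D(S_T-e^{TL})=O(r^2)$ for $\norm\psi<2r$. We may thus apply Lemma \ref{perron} to $w_n=\varrho^{-n}\psi_n$, with
\[
\Lambda=\varrho^{-1}e^{TL},\qquad R_n(w)=\varrho^{-n-1}(S_T-e^{TL})(\varrho^nw).
\]
The factor $z$ is unstable and the factor $y$ is stable. In the first alternative $\norm{\psi_n}\le\varrho^n\norm{\psi_0}$, and the data in question form a smooth graph of codimension four. In the second, $\norm{y_n}\le|z_n|\ne0$ for all large $n$. Step 2 shows that orbits of the second kind do not tend to $0$, so $\cW_0$ is the part of this graph in $B(0,a)$.

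\medskip\noindent\emph{Step 2: Two scalar recursions.}
While $m=\norm y/|z|\le1$, \eqref{step} gives $m^+\le\varrho m+O(r^2)$. Hence the set
\[
\mathcal C=\{\psi\in\mathcal B:z\ne0,\ \norm y\le r|z|\}
\]
is mapped into itself, and every orbit of the second kind enters it. On $\mathcal C$ we have $z^+=e^{\e T}(z+Tg(z)+O(r|z|^3))$. Put $b=2\e/|z|^2$ and $k=e^{-2\e T}$. Then \eqref{mod} yields
\begin{align}
s^+&=s-T|z|^2\big(\hk s(1-s^2)+O(r)\big),\label{s}\\
b^+&=kb+(1-k)\big(\tk+\hk s^2+O(r)\big).\label{b}
\end{align}
By \eqref{b}, $b_n$ is bounded, so $|z_n|$ is bounded away from zero. By \eqref{s}, no step moves $s$ by more than $O(r^2)$, and $|s|$ decreases by at least $c\sqrt r\,|z|^2$ whenever $\sqrt r\le|s|\le1-\sqrt r$. This leaves two possibilities for an orbit in $\mathcal C$.

Suppose first that $|s_n|\le1-\sqrt r$ for some $n$. Then eventually $|s_n|\le2\sqrt r$, and by \eqref{b} eventually $b_n=\tk+O(r)$. In scaled coordinates this says that $|z_j|=\tk^{-1/2}+O(\sqrt r)$ and $\norm y=O(r)$. By \eqref{Q} these estimates persist for a further time $T$, during which $\arg(z_2/z_1)$ increases by $4\pi+O(\e)$. So the scaled solution meets a rotation of the set $U$ of case (W), and the solution converges to $\psi_p$.

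Otherwise $|s_n|>1-\sqrt r$ for all $n$, and $s_n$ keeps its sign. By symmetry we may take it positive. By \eqref{b}, eventually
\begin{equation}\label{bR}
b_n=\tk+\hk+O(\sqrt r).
\end{equation}
In scaled coordinates, $|z_1|=|\re\chi_{11}|^{-1/2}+O(\sqrt r)$, $|z_2|=O(r^{1/4})$ and $\norm y=O(r)$. So the orbit, rotated into $\Sigma$, eventually stays in the set $U$ of case (R), and the solution converges to $\psi_+$. This proves (i).

\medskip\noindent\emph{Step 3: The manifolds $\cW_\pm$.}
In case (R), let $v\in U$ be close to $v_\mu$. Then $\e^{1/2}v$ lies in $\mathcal C$ and satisfies \eqref{bR}. If its solution converges to $\psi_+$, then Step 2 shows that $s_n>1-\sqrt r$ for all $n\ge0$. By \eqref{b}, the estimate \eqref{bR} also holds for all $n\ge0$, so the $\Pi$-orbit never leaves $U$. Near $v_\mu$, the data converging to $\psi_+$ are therefore exactly those in $\cW_{\rm loc}$, which has codimension two.

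Given $\psi_0\in\cW_+$, choose the map \eqref{hit} with $\pi(\psi_0)$ close to $v_\mu$. Near $\psi_0$ we then have $\cW_+=\pi^{-1}(\cW_{\rm loc})$, a smooth submanifold of codimension two. Also $\cW_-=\cW_+^\da$. The basin of $\psi_p$ is open by stability, and it is dense because $\cW_0$ and $\cW_\pm$ are nowhere dense. This proves (ii).

\medskip\noindent\emph{Step 4: The manifold $\cW_{PT}$.}
The inclusions in (iii) follow from Step 1 and Theorem \ref{hopf}. Points of $\cK$ have $|z_1|=|z_2|$, so $\psi_\pm$ stay away from $\cK$, and all data in $\cW_{PT}\setminus\cW_0$ converge to $\psi_p$. Using \eqref{hit} as in Step 3, it is enough to work in the slice of case (W), near $v_\mu$ and in scaled coordinates.

There $\dist(v,\cK)$ is comparable to $\norm{v-v^\da}$. One inequality holds because $(v+v^\da)/2\in\cK$. For the other, if $v$ is within $d$ of $\cK$, then $\norm{v-e^{i\theta}v^\da}\le2d$ for some $\theta$. In particular $|z_1-e^{i\theta}z_2|\le2d$. Since $z_1$ and $z_2$ are positive and of order one, $|1-e^{i\theta}|=O(d)$, and so $\norm{v-v^\da}=O(d)$.

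Take a $\Pi$-orbit with $\norm{w_0}<\delta/2$, and split it as $w_n=e_n+\varrho^nh_n$, where $e_n^\da=e_n$ and $h_n^\da=-h_n$. Split $R=R_e+R_o$ into even and odd parts likewise. Since $R_o$ vanishes on even vectors,
\begin{align*}
e_{n+1}&=\Lambda e_n+R_e(e_n+\varrho^nh_n),\\
h_{n+1}&=\varrho^{-1}\Lambda h_n+\varrho^{-1}\int_0^1DR_o(e_n+t\varrho^nh_n)h_n\,dt .
\end{align*}
This system satisfies the hypotheses of Lemma \ref{perron} on the ball of radius $\delta/2$. Indeed, the factors of $e$, namely $\xi_1$ and the even part of $y$, are stable, and \eqref{quarter} gives the required bound for them. The factors of $h$ are $\xi_2$, which is now unstable with multiplier $\varrho^{-1}(1+O(\e))$, and the odd part of $y$, which is stable. Their gaps $\gamma_j$ are independent of $\e$, while the integral is $O(\e)$ in $C^1$ and is $O(\e\norm{h_n})$.

By Lemma \ref{perron}(a), applied to $h_n$ alone, $\norm{h_n}$ either decreases geometrically from the start or eventually grows geometrically, at rates independent of $\e$. The $n$th return occurs at time $n(T+O(\e))$, when the distance to $\cK$ is comparable to $e^{-\eta nT}\norm{h_n}$. Between returns this distance grows by at most a bounded factor, because $\cK$ is invariant and the flow is Lipschitz. So the solution approaches $\cK$ at rate $\eta$ exactly when $h_n$ decays. Since $\norm{e_n}\le\norm{w_n}\le\norm{w_0}$ by Lemma \ref{local}(a), this happens exactly when $(e_n,h_n)$ stays in the ball. By Lemma \ref{perron}(b), such data form a smooth graph of codimension one. This proves (iii).
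\end{proof}

\section{Phase slip centers}\label{psc}

A phase slip center is a zero of the order parameter in space-time. In \cite{RSZ} these zeros are found by a degree argument, which needs the numerically checked condition $\re u_1'(0)\ne0$. Their existence does not depend on that condition.

\begin{proposition}
For each integer $k$, the solution $\psi_p$ vanishes at $x=0$ at a time $(\pi/2+k\pi)/\Omega_p+O(\e)$, uniformly in $k$.
\end{proposition}

\begin{proof}
By PT-symmetry $\psi_p(0,t)$ is real. By \eqref{psip} it equals
\[
2\sqrt{\e/\tk}\,\big(\cos\Omega_pt+O(\e)\big),
\]
so it changes sign within $O(\e)$ of each zero of the cosine.
\end{proof}

At these zeros of the cosine, the bracket in \eqref{psip} has $t$-derivative $\pm2\Omega_p$ and $x$-derivative $\pm2i\re u_1'(0)$. So when $\re u_1'(0)\neq0$, the uniform estimate \eqref{psip} also shows, as in \cite{RSZ}, that $\psi_p$ has degree $\pm1$ around each of these points.

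\end{document}
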